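\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\from}{\colon}
\newcommand{\defequal}{:=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Products of contact manifolds and generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of any two closed contact manifolds admits a generalized complex structure. It follows that a closed manifold with an odd-dimensional direct factor is generalized complex if and only if it is almost complex. In particular, every closed almost complex manifold becomes generalized complex after multiplication by a $2$-torus. For a contact manifold $M$, the structure on $M \times S^1$ is circle-invariant, and it provides a compact counterpart of the symplectization.
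\end{abstract}

\maketitle

\section{Introduction}
A \emph{generalized complex structure} on a manifold $X$, in the sense of Hitchin \cite{hitchin} and Gualtieri \cite{gualtieri}, is an orthogonal complex structure on $TX \oplus T^*X$ whose $i$-eigenbundle is closed under the Courant bracket. In supergeometric terms, it is a special kind of quadratic function on the degree $2$ symplectic $\N Q$-manifold $T^*[2]T[1]X$ \cite{grabowski}. Complex and symplectic structures are both examples. Every generalized complex manifold is almost complex, and the basic existence question of the subject asks whether, for closed manifolds,
\begin{equation}\label{question}
\mbox{almost complex} \ \Longrightarrow \ \mbox{generalized complex}.
\end{equation}

Contact geometry is a natural place to look for examples. Mehta \cite{mehta} identified the Poissonization of Jacobi manifolds with symplectization in degree $1$, and he proposed the degree $2$ theory as a setting for generalized contact structures \cite{ponte-wade, poon-wade}. Symplectization does turn a contact manifold $M$ into a generalized complex manifold $M \times \R$. But translations rescale the symplectic form, so this structure does not descend to $M \times S^1$. Closed examples have come from other sources, including the following:
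\begin{itemize}
\item Products of odd-dimensional spheres are complex \cite{calabi-eckmann}, as are products of \emph{normal} almost contact manifolds \cite{morimoto}. There are generalized versions of normality and of the product construction \cite{vaisman, gomez-talvacchia}. They take as input an integrability condition that a general contact manifold does not come with.
\item In dimension $4$, the torus surgery of Cavalcanti and Gualtieri \cite{cg:surgery} produces many examples that are neither complex nor symplectic \cite{torres, goto-hayano}. These are symplectic off a subset of codimension $2$. Structures of this kind are studied in all dimensions in \cite{cg:stable, ckw}.
\end{itemize}

In this paper we prove \eqref{question} for every closed manifold that has an odd-dimensional direct factor.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be nonempty closed manifolds of odd dimension. The following are equivalent:
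\begin{enumerate}
\item $M \times N$ admits a generalized complex structure;
\item $M \times N$ admits an almost complex structure;
\item $M$ and $N$ both admit contact structures.
\end{enumerate}
\end{thm}

As a consequence, \eqref{question} is true stably: if $X$ is any closed almost complex manifold, then $X \times T^2$ is generalized complex (Corollary \ref{cor:stable}). The question for $X$ itself is not settled here. To our knowledge, Theorem \ref{thm:main} is the first result that produces generalized complex structures on closed manifolds, in all even dimensions, from a homotopical hypothesis on arbitrary factors. We make no claim of novelty in dimension $4$, where examples on $M^3 \times S^1$ can be obtained from the surgery of \cite{cg:surgery}.

The implication (2) $\Rightarrow$ (3) comes from the theorem of Borman, Eliashberg, and Murphy \cite{bem}. Our contribution is (3) $\Rightarrow$ (1). We first write down a generalized complex structure on a product of two spheres, with the property that it restricts to a structure of the same form on a descending chain of subspheres. We then associate to each closed contact manifold $M^{2n+1}$ a map $u \from M \to S^{2n+1}$ and a closed $2$-form $\beta$, which together we call an \emph{admissible pair}. Pulling back by $u$ destroys nondegeneracy, and $\beta$ restores it. The argument thus has the following shape:
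\begin{equation*}
\xymatrix@C=4pc{ \fbox{Contact $M$, $N$} \ar[r]^-{\mbox{\S\ref{sec:contact}}} & \fbox{Admissible pairs on $M$, $N$} \ar[d]^{\mbox{\S\ref{sec:gc}}} \\
\fbox{Model on spheres} \ar[r]^-{\mbox{Pullback}} & \fbox{Generalized complex $M \times N$}}
\end{equation*}

Admissible pairs are built from the open books of Giroux and Mohsen \cite{giroux:icm}, applied to $M$, then to the binding, then to the binding of the binding, and so on. Using an open book to put a structure on a product is an idea of Bourgeois \cite{bourgeois}, who showed that $M \times T^2$ is contact. Iterated open books appear in \cite{acu}. Correcting a pullback by a closed $2$-form goes back to Thurston \cite{thurston}. Our model is of the logarithmic kind considered in \cite{cg:stable, ckw}, and on $S^3 \times S^1$ it is the familiar one coming from a holomorphic Poisson structure on a Hopf surface.

\subsection{Conventions}
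Contact structures are cooriented. Spheres $S^{2j+1} \subset \C^{j+1}$ have the boundary orientation, symplectic manifolds have the symplectic orientation, and products have the product orientation. Pullbacks by projections are omitted from the notation. We write $dA$ for the standard area form on $\C$.

An \emph{even form} is a sum $\mu = \mu_0 + \mu_2 + \cdots$ of differential forms of even degree. A real even form on an oriented even-dimensional manifold is \emph{positive} if its component of top degree is a positive volume form.

The Courant bracket is untwisted, and we describe generalized complex structures by spinors \cite{gualtieri}. Let $\varphi$ be a complex even form on $X^{2d}$, and put $\varphi^\top \defequal \sum (-1)^l \varphi_{2l}$. Its annihilator $L$ consists of the elements $v + \alpha$ of $(TX \oplus T^*X) \otimes \C$ with $\iota_v \varphi + \alpha \wedge \varphi = 0$. Where $\varphi \neq 0$, the annihilator is isotropic, so it has rank at most $2d$. The form $\varphi$ defines a generalized complex structure if $L$ has rank $2d$, is involutive, and
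\begin{equation}\label{eqn:mukai}
(\varphi \wedge \bar{\varphi}^\top)_{2d} \neq 0 \quad \mbox{everywhere.}
\end{equation}
The structure is of \emph{symplectic type} where $\varphi_0 \neq 0$.

\section{Products of spheres}\label{sec:model}
This section is devoted to the model. Its two essential features are positivity (Proposition \ref{prop:model}) and the fact that it reproduces itself on subspheres (Lemma \ref{lemma:slices}).

\subsection{The spinor}
Fix $p, q \geq 1$, and let $m = p+q$. On $(\C^*)^m$, consider the closed $1$-forms
\begin{align*}
\eta_k &\defequal \frac{dz_k}{z_k} \quad (k \leq p), & \eta_k &\defequal -i\,\frac{dz_k}{z_k} \quad (k > p).
\end{align*}
Let $C$ be the skew-symmetric $m \times m$ matrix with $C_{kl} = (-1)^{l-k+1}$ for $k<l$. Put
\begin{align*}
\sigma &\defequal \sum_{k<l} C_{kl}\, \eta_k \wedge \eta_l, & \rho &\defequal z_1 \cdots z_m \, e^{\sigma}, & \nu &\defequal |z_1 \cdots z_m|^2 \, e^{\Imag \sigma}.
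\end{align*}
The form $\rho$ is a linear combination, with constant coefficients, of the monomials
\begin{equation}\label{eqn:monomials}
\prod_{k \notin J} z_k \bigwedge_{k \in J} dz_k, \qquad J \subseteq \{1, \dots, m\},
\end{equation}
so it extends smoothly to $\C^m$. Since $\rho \wedge \bar{\rho}^\top = |z_1 \cdots z_m|^2 e^{\sigma - \bar{\sigma}}$, we have
\begin{equation}\label{eqn:nu}
(\rho \wedge \bar{\rho}^\top)_{2l} = (2i)^l \nu_{2l}
\end{equation}
for all $l$. Hence $\nu$ extends to a smooth real even form on $\C^m$.

The next lemma reduces the construction of generalized complex structures to a single inequality.

\begin{lemma}\label{lemma:criterion}
Let $X$ be an oriented manifold of dimension $2d$, let $U = (U_1, \dots, U_m) \from X \to \C^m$ be smooth, and let $\beta$ be a closed real $2$-form on $X$. If $e^\beta \wedge U^*\nu$ is positive, then $\varphi \defequal e^{i\beta} \wedge U^*\rho$ defines a generalized complex structure. It is of symplectic type off the set $D \defequal \{U_1 \cdots U_m = 0\}$, which is a union of codimension $2$ submanifolds with normal crossings.
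\end{lemma}
\begin{proof}
We have $\varphi \wedge \bar{\varphi}^\top = e^{2i\beta} \wedge U^*(\rho \wedge \bar{\rho}^\top)$. By \eqref{eqn:nu}, its top component is $(2i)^d (e^\beta \wedge U^*\nu)_{2d}$. So \eqref{eqn:mukai} holds, and in particular $\varphi$ vanishes nowhere.

Let $x \in X$, and let $I = \{k \mid U_k(x) = 0\}$. At $U(x)$, the monomial \eqref{eqn:monomials} vanishes unless $J \supseteq I$. Therefore, at $x$, the nonzero form $\varphi \wedge \bar{\varphi}^\top$ is divisible by $\bigwedge_{k \in I} dU_k \wedge d\bar{U}_k$. It follows that $(U_k)_{k \in I} \from X \to \C^I$ is a submersion at $x$. This proves the assertion about $D$, and it shows that $X \setminus D$ is dense.

On $X \setminus D$, the form $\varphi$ is a nonzero multiple of the exponential of the closed $2$-form $U^*\sigma + i\beta$. There, its annihilator $L$ is the graph of a closed $2$-form, so it has rank $2d$ and is involutive. The rank of $L$ is upper semicontinuous and at most $2d$, so $L$ is a smooth maximal isotropic subbundle over all of $X$. It is involutive if and only if the pairing $\langle [a,b],c \rangle$ vanishes for all sections $a,b,c$ of $L$, and this holds by continuity.
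\end{proof}

\subsection{Positivity}
We write $\nu^{p,q}$ for the pullback of $\nu$ to $S^{2p-1} \times S^{2q-1} \subset \C^p \times \C^q$.

\begin{lemma}\label{lemma:cofactor}
For $k<l$, the $(k,l)$ cofactor of $C$ equals $1$.
\end{lemma}
\begin{proof}
Directly from the definition of $C$, every $v \in \R^m$ satisfies
\begin{align}\label{eqn:rows}
(Cv)_1 &= \sum_{l=2}^m (-1)^l v_l, & (Cv)_l + (Cv)_{l+1} &= v_{l+1} - v_l.
\end{align}
Suppose that $m$ is even. Fix $k$, and take $v_l = \sgn(l-k)$. The right sides of \eqref{eqn:rows} are then $\delta_{1,k}$ and $\delta_{l,k} + \delta_{l+1,k}$, so $Cv$ is the $k$th standard basis vector. Thus $C$ has an integral inverse. Its determinant is the square of its Pfaffian, so it equals $1$, and the $(k,l)$ cofactor is $\sgn(l-k)$.

Suppose that $m$ is odd. Then \eqref{eqn:rows} shows that $(1, \dots, 1)$ is in the kernel of $C$. By the even case, the $(1,1)$ cofactor is $1$. So $C$ has rank $m-1$, and both its left and right kernels are spanned by $(1, \dots, 1)$. All cofactors are therefore equal, and their common value is $1$.
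\end{proof}

\begin{prop}\label{prop:model}
The form $\nu^{p,q}$ is positive.
\end{prop}
\begin{proof}
Write $\eta_k = a_k + i b_k$ with $a_k, b_k$ real. Then $\Imag \sigma = \sum_{k,l} C_{kl}\, a_k \wedge b_l$, and $|z_k|^2 a_k \wedge b_k$ is the area form of the $z_k$-plane. For an arbitrary matrix $C$, the top component of $\exp(\sum C_{kl}\, a_k \wedge b_l)$ is $\det C \cdot \bigwedge_k (a_k \wedge b_k)$. Differentiating this identity with respect to $C_{kl}$ and using Lemma \ref{lemma:cofactor}, we get
\begin{equation*}
\nu_{2m-2} \wedge a_k \wedge b_l = \vol_{\C^m} \qquad \mbox{for } k<l.
\end{equation*}
Let $r$ and $r'$ be the radial coordinates of $\C^p$ and $\C^q$. Then
\begin{align*}
r\,dr &= \sum_{k \leq p} |z_k|^2 a_k, & r'\,dr' &= -\sum_{l>p} |z_l|^2 b_l,
\end{align*}
and so
\begin{equation*}
\nu_{2m-2} \wedge r'dr' \wedge r\,dr = (rr')^2\, \vol_{\C^m}.
\end{equation*}
By continuity, this holds on all of $\C^m$. Along $r = r' = 1$, we also have $\vol_{\C^m} = \vol_{S^{2p-1}} \wedge \vol_{S^{2q-1}} \wedge dr' \wedge dr$. Hence the top component of $\nu^{p,q}$ is the standard volume form.
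\end{proof}

For $j \geq 1$ and $z \in \C$ with $|z|<1$, define embeddings $s_z, s'_z \from S^{2j-1} \to S^{2j+1}$ by
\begin{align*}
s_z(\xi) &\defequal \bigl(z, \sqrt{1-|z|^2}\, \xi\bigr), & s'_z(\xi) &\defequal \bigl(\sqrt{1-|z|^2}\, \xi, z\bigr).
\end{align*}

\begin{lemma}\label{lemma:slices}
Let $0<|z|<1$. If $p \geq 2$, then $(s_z \times \id)^* \nu^{p,q}$ is a positive constant multiple of $\nu^{p-1,q}$. If $q \geq 2$, then $(\id \times s'_z)^* \nu^{p,q}$ is a positive constant multiple of $\nu^{p,q-1}$.
\end{lemma}
\begin{proof}
Each map sets the first or last coordinate equal to a nonzero constant and multiplies some of the other coordinates by a positive constant. So it kills $\eta_1$ or $\eta_m$, respectively, and leaves the other $\eta_k$ unchanged. Deleting the first, or the last, row and column of $C$ gives the matrix of the same form in size $m-1$.
\end{proof}

\section{Admissible pairs}\label{sec:pairs}
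We now isolate the data needed to transfer positivity from a sphere to another manifold. Throughout \S\ref{sec:pairs} and \S\ref{sec:contact}, an integer $n \geq 0$ is fixed.

\subsection{Definition}
A \emph{slice} is a map $f \from S^{2j+1} \to S^{2n+1}$, for $0 \leq j \leq n$, that is a composite of $n-j$ maps of the form $s_z$ with $0<|z|<1$. The identity map counts as a slice.

Let $Z$ be an oriented manifold of odd dimension. We say that a real even form $\mu$ on $S^{2n+1} \times Z$ is \emph{hereditary} if $(f \times \id)^*\mu$ is positive for every slice $f$. By Proposition \ref{prop:model} and Lemma \ref{lemma:slices}, the forms $\nu^{n+1,q}$ are hereditary.

\begin{definition}
Let $Y$ be an oriented manifold of odd dimension. An \emph{admissible pair} on $Y$ consists of a smooth map $u \from Y \to S^{2n+1}$ and a closed real $2$-form $\beta$ on $Y$, such that
\begin{equation*}
e^\beta \wedge (u \times \id)^* \mu
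\end{equation*}
is positive on $Y \times Z$ for every $Z$ and every hereditary form $\mu$.
\end{definition}

Admissibility is a pointwise condition on $Y$. In particular, admissible pairs that agree on overlaps can be glued.

\begin{example}
If $f$ is a slice, then $(f,0)$ is admissible. We write $f_j \from S^{2j+1} \to S^{2n+1}$ for the composite of $n-j$ maps $s_{1/2}$, so that $f_n = \id$ and $f_{j-1} = f_j \circ s_{1/2}$.
\end{example}

\subsection{Two constructions}
The first construction multiplies by a symplectic manifold, while allowing the pair to vary along it.

\begin{lemma}\label{lemma:product}
Let $(u_t, d\alpha_t)$, $t \in [0,1]$, be admissible pairs on $Y$, with $u_t$ and $\alpha_t$ depending smoothly on $t$. Let $(O, \omega)$ be a symplectic manifold, and let $\tau \from O \to [0,1]$ be smooth. Then $O \times Y$ has an admissible pair that equals $(u_t, \omega + d\alpha_t)$ over any open set on which $\tau$ has the constant value $t$.
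\end{lemma}
\begin{proof}
Regard $u_t$ and $\alpha_t$ as a map $\tilde{u}$ and a $1$-form $\tilde{\alpha}$ on $[0,1] \times Y$. We take the pair $\bigl(\tilde{u} \circ (\tau \times \id),\ \omega + (\tau \times \id)^* d\tilde{\alpha}\bigr)$. For a hereditary form $\mu$, write
\begin{equation*}
e^{d\tilde{\alpha}} \wedge (\tilde{u} \times \id)^* \mu = \mu^t + dt \wedge \varsigma^t,
\end{equation*}
where $\mu^t$ and $\varsigma^t$ are forms on $Y \times Z$. By hypothesis, $\mu^t$ is positive. The form that we must check is $e^\omega \wedge (\mu^\tau + d\tau \wedge \varsigma^\tau)$. The terms containing $d\tau$ have odd degree along $O$, so they do not contribute in top degree. What remains is the product of the top components of $e^\omega$ and $\mu^\tau$, which is positive.
\end{proof}

The second construction splits off a symplectic disc, of any desired area, from the pair $(f_j, 0)$. We write points of $S^{2j+1}$ as $(z,v) \in \C \times \C^j$.

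\begin{lemma}\label{lemma:collapse}
Let $1 \leq j \leq n$ and $c>0$. There is a smooth path of admissible pairs $(u_t, d\alpha_t)$ on $S^{2j+1}$, starting at $(f_j, 0)$, such that
\begin{align*}
u_1(z,v) &= f_{j-1}(v/|v|), & d\alpha_1 &= c\, dA
\end{align*}
on the set where $|z| \leq 2/3$.
\end{lemma}
\begin{proof}
Let $\Delta \subset \C$ be the open unit disc. The map $(z, \xi) \mapsto s_z(\xi)$ identifies $\Delta \times S^{2j-1}$ with an open subset of $S^{2j+1}$, preserving orientations.

Choose a smooth radial map $\varrho \from \Delta \to \Delta$ that is $0$ for $|z| \leq 2/3$, has positive radial derivative for $|z|>2/3$, and is the identity for $|z|$ near $1$. Choose a compactly supported isotopy $\phi_t$ of $\Delta$ with $\phi_0 = \id$ and $\phi_1(0) = 1/2$. Put
\begin{equation*}
\kappa_t \defequal \phi_t \circ \bigl((1-t)\,\id + t\varrho\bigr).
\end{equation*}
The Jacobian of $\kappa_t$ is positive, except when $t=1$ and $|z| \leq 2/3$, in which case $\kappa_1(z) = 1/2$. Extend $\kappa_t \times \id$ by the identity to a self-map of $S^{2j+1}$, and let $u_t$ be its composite with $f_j$.

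Let $\gamma$ be a nonnegative compactly supported $2$-form on $\Delta$ that equals $c\,dA$ for $|z| \leq 2/3$. Its pullback extends by zero to a closed $2$-form on $S^{2j+1}$, which equals $d\alpha$ for some $\alpha$. Put $\alpha_t \defequal t\alpha$.

Outside $\Delta \times S^{2j-1}$, the pair is still $(f_j,0)$. To check admissibility inside, let $\mu$ be hereditary, let $\mu' \defequal (f_j \times \id)^* \mu$, and let $2d = \dim (S^{2j+1} \times Z)$. Since $\gamma \wedge \gamma = 0$, the relevant top component on $\Delta \times S^{2j-1} \times Z$ is
\begin{equation*}
(\kappa_t \times \id)^* \mu'_{2d} + t\gamma \wedge (\kappa_t \times \id)^* \mu'_{2d-2}.
\end{equation*}
The first term has the sign of the Jacobian of $\kappa_t$. Over $z \in \Delta$, the second term is $t\gamma \wedge (s_{\kappa_t(z)} \times \id)^* \mu'_{2d-2}$. Because $\mu$ is hereditary, the last factor is a positive volume form on $S^{2j-1} \times Z$ if $\kappa_t(z) \neq 0$, and by continuity it is nonnegative if $\kappa_t(z) = 0$. So both terms are nonnegative, and the second is positive wherever the first vanishes.
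\end{proof}

\section{Contact manifolds}\label{sec:contact}
In this section, we show that every closed contact manifold of dimension $2n+1$ has an admissible pair.

\subsection{Open books}\label{sec:openbooks}
A \emph{Liouville domain} is a compact exact symplectic manifold $(F, \omega_F = d\lambda)$ whose Liouville vector field points outward along the boundary. We allow $F$ to be disconnected, and we regard finite sets as Liouville domains of dimension $0$. The completion $\hat{F}$ is obtained by attaching the positive half of the symplectization of $\partial F$.

We will need the standard contact open book together with an ambient exact symplectic manifold. Let $\psi$ be a diffeomorphism of $F$ with $\psi^*\lambda = \lambda + dh$, where $\psi$ and $h$ are supported in the interior of $F$. Let $c>0$, and let $z = re^{i\theta}$ be the coordinate on $\C$. Define $V$ by taking
\begin{equation*}
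(\hat{F} \times \C) \setminus \bigl(F \times \{|z| \leq 1/4\}\bigr),
\end{equation*}
cutting along $F \times \{\theta = 0\}$, and regluing by $(x, r, 2\pi) \sim (\psi(x), r, 0)$. Thus $V$ is covered by charts with values in $\hat{F} \times \C$ whose transition maps are powers of $\psi \times \id$. The symplectic form $\omega_F + c\,dA$ is defined on $V$, and it has the primitive
\begin{equation*}
\lambda + \frac{c}{2} r^2 d\theta + d\bigl(\chi(\theta) h\bigr),
\end{equation*}
where $\chi \from [0,2\pi] \to [0,1]$ is $0$ near $0$ and $1$ near $2\pi$. We assume that $c > 32 \max |\chi' h|$. Then the Liouville vector field of $V$ strictly increases $|z|$ wherever $z \neq 0$. Over $\hat{F} \setminus F$, it is the sum of the Liouville vector fields of $\hat{F}$ and $\C$.

Let $g \from \hat{F} \to [0,\infty)$ be a proper smooth function that vanishes on $F$ and has positive derivative along the Liouville vector field outside $F$. Let $g_1 \defequal \zeta \circ g$, where $\zeta$ is an unbounded smooth function that vanishes on $[0,2]$ and has positive derivative on $(2,\infty)$. Put
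\begin{align*}
F_1 &\defequal \{g \leq 1\} \subset \hat{F}, & V_+ &\defequal \{g + 4|z|^2 \geq 1\} \subset V, & G &\defequal g_1 + |z|^2.
\end{align*}
Then $F_1$ is a Liouville domain, and $g_1$ vanishes near $F_1$. The boundary $\partial V_+$ lies in the region where $x \in F_1$ and $|z| \leq 1/2$, so $G \leq 1/4$ on $\partial V_+$.

On $V_+$, the Liouville flow strictly increases the proper function $g + 4|z|^2$. It crosses the hypersurface $\{G = 1\} \subset V_+$ transversally, in the direction of increasing $G$. Therefore
\begin{equation}\label{eqn:collar}
V_+ \cap \{G \leq 1\} \cong \partial V_+ \times [0,1],
\end{equation}
and the two ends $\partial V_+$ and $\{G=1\}$ are isomorphic contact manifolds, which we denote by $B(F,\psi)$. Each is the union of the mapping torus of $\psi$ and a copy of $\partial F \times D^2$, and the induced contact form is the usual one associated to the open book with page $F$ and monodromy $\psi$ \cite[\S 7.3]{geiges}.

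\begin{thm}[Giroux--Mohsen \cite{giroux:icm}; see also \cite{geiges, giroux:ideal, honda-huang}]\label{thm:giroux}
Every closed contact manifold is contactomorphic to $B(F,\psi)$ for some $F$ and $\psi$ as above.
\end{thm}

\begin{remark}
The theorem is usually stated with $F$ a Weinstein domain and $\psi$ a symplectomorphism supported in its interior. After an isotopy, $\psi$ is exact \cite[\S 7.3]{geiges}, and $h$ is then locally constant near $\partial F$. To make $h$ vanish there, it suffices that each component of $F$ have connected boundary. This is automatic for Weinstein domains of dimension at least $4$, and for surfaces it is arranged by positive stabilization. For a union of circles, one takes $F$ finite and $\psi = \id$.
\end{remark}

\subsection{Trivial monodromy}
Let $W$ be a compact manifold with boundary. Choose a smooth function $H \from W \to [0,1]$ that has $1$ as a regular value, with $H^{-1}(1) = \partial W$. The closed manifold
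\begin{equation}\label{eqn:sigma}
\bigl\{(x,w) \in W \times \C^{j+1} \mid H(x) + |w|^2 = 1\bigr\}
\end{equation}
is the boundary of $W \times D^{2j+2}$ with corners rounded. The map $(x,w) \mapsto (x, w/|w|)$ identifies its part over the interior of $W$ with $(\operatorname{int} W) \times S^{2j+1}$. For two choices of $H$, the ratio of the functions $1-H$ is smooth and positive. Rescaling $w$ therefore gives a diffeomorphism between the two versions of \eqref{eqn:sigma} that respects these identifications.

For a Liouville domain $P$, we let $\Sigma_j(P)$ denote the manifold \eqref{eqn:sigma}, where $W$ is $P$ with a collar attached. It contains a neighborhood of $P \times S^{2j+1}$, and we orient it accordingly. Up to diffeomorphisms that are the identity near $P \times S^{2j+1}$, it does not depend on the collar or on $H$.

The following is the main step of the paper.

\begin{prop}\label{prop:induction}
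Let $P$ be a Liouville domain of dimension $2k \leq 2n$. Then $\Sigma_{n-k}(P)$ has an admissible pair that equals $(f_{n-k}, \omega_P)$ near $P \times S^{2(n-k)+1}$.
\end{prop}
\begin{proof}
We use induction on $k$. If $k=0$, then $\Sigma_n(P)$ is a finite union of copies of $S^{2n+1}$, and we take $(\id, 0)$ on each. Suppose that $k \geq 1$, and let $j \defequal n-k+1$.

\emph{Step 1: a collar for $P$.} By Theorem \ref{thm:giroux}, there is a contactomorphism from $\partial P$ to $\partial V_+$, for some $(F,\psi)$ with $\dim F = 2k-2$. After multiplying $\lambda$, $h$, and $c$ by a large constant, we may assume that the contact form of $\partial V_+$ is $e^a$ times that of $\partial P$, where $a$ is a positive function. Attach to $P$ the part of the symplectization of $\partial P$ that lies between the graphs of $0$ and $a$, and then attach $V_+ \cap \{G \leq 1\}$. The Liouville flows match these pieces symplectically. By \eqref{eqn:collar}, the result is a symplectic manifold $(W, \omega_W)$ that consists of $P$ and a collar.

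A neighborhood of $V_+ \cap W$ in $W$ is identified with its neighborhood in $\{G \leq 1\} \subset V$. Since $G \leq 1/4$ on $\partial V_+$, we can extend $G$ smoothly over the rest of $W$ with values in $[0,1)$. Then
\begin{equation*}
Y' \defequal \bigl\{(y,v) \in W \times \C^j \mid G(y) + |v|^2 = 1\bigr\}
\end{equation*}
is the manifold $\Sigma_{j-1}(P)$ on which we need a pair.

\emph{Step 2: a pair associated to the page.} Consider
\begin{equation*}
Y \defequal \bigl\{(x,z,v) \in \hat{F} \times \C \times \C^j \mid g_1(x) + |z|^2 + |v|^2 = 1\bigr\}.
\end{equation*}
This is $\Sigma_j(F_1)$. By induction, it has an admissible pair that equals $(f_j, \omega_F)$ on $O \times S^{2j+1}$, where $O$ is an open neighborhood of $F_1$ on which $g_1 = 0$.

Choose a compactly supported function $\tau \from O \to [0,1]$ that equals $1$ near $F_1$. Apply Lemma \ref{lemma:product} to $\tau$ and to the path given by Lemma \ref{lemma:collapse}, for the constant $c$ of Step 1. The resulting pair on $O \times S^{2j+1}$ agrees with the old one off the support of $\tau$, so we may substitute it. We obtain an admissible pair $(u,\beta)$ on $Y$ that equals $(u_1, \omega_F + d\alpha_1)$ near $F_1 \times S^{2j+1}$. It has the following properties:
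\begin{enumerate}
\item It is invariant under $\psi \times \id$, since $\psi$ preserves $\omega_F$ and is supported in $F$.
\item It equals $\bigl(f_{j-1}(v/|v|),\ \omega_F + c\,dA\bigr)$ near the set where $x \in F_1$ and $|z| \leq 1/2$.
\end{enumerate}

\emph{Step 3: gluing.} Over a neighborhood of $V_+ \cap W$, the charts of $V$ identify $Y'$ locally with $Y$, because there the two are defined by the same equation. The transition maps are powers of $\psi \times \id$. By (1), the pair $(u,\beta)$ induces an admissible pair on this part of $Y'$.

Over the interior of $W$, the manifold $Y'$ is $(\operatorname{int} W) \times S^{2j-1}$. By Lemma \ref{lemma:product} for a constant path, $(f_{j-1}, \omega_W)$ is an admissible pair there.

By (2), these two pairs agree over a neighborhood of $\partial V_+$. The orientations agree there as well, since both are the product orientation of $\hat{F} \times \C \times S^{2j-1}$. We use the first pair over $V_+ \cap W$ and the second over $W \setminus V_+$. The latter set is a neighborhood of $P$, so the glued pair has the required form.
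\end{proof}

\subsection{Arbitrary monodromy}
One more cut gives the result that we are after.

\begin{thm}\label{thm:pair}
Every closed contact manifold $M$ of dimension $2n+1$ has an admissible pair.
\end{thm}
\begin{proof}
By Theorem \ref{thm:giroux}, we may assume that $M$ is the hypersurface $\{G=1\} \subset V$, where $\dim F = 2n$. By the definition of $V$, this hypersurface is obtained from
\begin{equation*}
\Sigma_0(F) = \bigl\{(x,z) \in \hat{F} \times \C \mid g_1(x) + |z|^2 = 1\bigr\}
\end{equation*}
by cutting along $F \times \{1\}$ and regluing by $\psi$. Proposition \ref{prop:induction} gives an admissible pair on $\Sigma_0(F)$ that equals $(f_0, \omega_F)$ near $F \times S^1$. This pair is invariant under $\psi \times \id$, so it induces an admissible pair on $M$.
\end{proof}

\section{Generalized complex structures}\label{sec:gc}
We now apply Theorem \ref{thm:pair} to the two factors, one after the other.

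\begin{thm}\label{thm:product}
Let $M$ and $N$ be closed contact manifolds of dimensions $2p-1$ and $2q-1$. There are smooth maps $u \from M \to S^{2p-1}$ and $u' \from N \to S^{2q-1}$, and closed real $2$-forms $\beta$ on $M$ and $\beta'$ on $N$, such that
\begin{equation}\label{eqn:spinor}
e^{i(\beta + \beta')} \wedge (u \times u')^* \rho
\end{equation}
defines a generalized complex structure on $M \times N$. It is of symplectic type off a union of codimension $2$ submanifolds with normal crossings.
\end{thm}
\begin{proof}
Let $(u,\beta)$ be an admissible pair on $M$, for $n = p-1$. For $1 \leq l \leq q$, the form $\nu^{p,l}$ is hereditary, so
\begin{equation*}
\mu^l \defequal e^\beta \wedge (u \times \id)^* \nu^{p,l}
\end{equation*}
is positive on $M \times S^{2l-1}$. By Lemma \ref{lemma:slices}, $(\id \times s'_z)^* \mu^l$ is a positive multiple of $\mu^{l-1}$ whenever $l \geq 2$ and $0<|z|<1$.

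Reversing the order of the complex coordinates preserves the orientation of each sphere and turns $s'_z$ into $s_z$. Moreover, $M \times S^{2l-1} \cong S^{2l-1} \times \bar{M}$ as oriented manifolds, where $\bar{M}$ is $M$ with the opposite orientation. Under these identifications, the previous paragraph says that $\mu^q$ is hereditary, for $n = q-1$ and $Z = \bar{M}$. Theorem \ref{thm:pair}, applied to $N$, therefore gives $(u',\beta')$ such that
\begin{equation*}
e^{\beta'} \wedge (\id \times u')^* \mu^q = e^{\beta + \beta'} \wedge (u \times u')^* \nu
\end{equation*}
is positive on $M \times N$. The result now follows from Lemma \ref{lemma:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:product} gives (3) $\Rightarrow$ (1), and (1) $\Rightarrow$ (2) holds for all manifolds \cite{gualtieri}.

Suppose that $M \times N$ is almost complex. Restricting its tangent bundle to a copy of $M$, we see that $TM$ is stably complex. Let $\dim M = 2n+1$. The inclusion $SO(2n+2)/U(n+1) \to SO/U$ is $(2n+1)$-connected, so $TM \oplus \R$ admits a complex structure. In other words, $M$ is almost contact. Every closed almost contact manifold admits a contact structure. This is trivial in dimension $1$, and it is proved in \cite{martinet} for dimension $3$ and in \cite{bem} for higher dimensions. The same argument applies to $N$, so (2) $\Rightarrow$ (3).
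\end{proof}

\begin{cor}\label{cor:stable}
Let $X$ be a closed manifold of even dimension. Then $X \times T^2$ admits a generalized complex structure if and only if $TX$ is stably complex.
\end{cor}
\begin{proof}
If $TX$ is stably complex, then so is $T(X \times S^1)$. By the preceding argument, $X \times S^1$ admits a contact structure, and Theorem \ref{thm:product} applies to $(X \times S^1) \times S^1$. Conversely, an almost complex structure on $X \times T^2$ restricts to a complex structure on $TX \oplus \R^2$.
\end{proof}

Thus, if there is an obstruction to \eqref{question}, it must vanish after multiplication by $T^2$. The symplectic analogue of Corollary \ref{cor:stable} fails for cohomological reasons, for example when $X = S^6$.

\subsection{Comparison with Poissonization}
We conclude with the case $N = S^1$. Recall that a contact form on $M^{2n+1}$ determines a Jacobi structure $(\Lambda, R)$, with $\Lambda^n \wedge R$ nowhere zero. Its Poissonization is $e^{-t}(\Lambda + \partial_t \wedge R)$, and the factor $e^{-t}$ is needed because $[\Lambda,\Lambda] = 2R \wedge \Lambda$ (see \cite{mehta}). Our construction gives a Poisson structure of the same shape without this factor, at the price of a controlled degeneration in codimension $2$.

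\begin{cor}
Let $M$ be a closed contact manifold of dimension $2n+1$. Then $M \times S^1$ has an $S^1$-invariant generalized complex structure. Its underlying Poisson structure is $\Lambda' + \partial_t \wedge R'$, where $\Lambda'$ is a bivector field and $R'$ is a vector field on $M$, satisfying
\begin{align*}
[\Lambda',\Lambda'] &= 0, & [R',\Lambda'] &= 0, & (\Lambda')^n \wedge R' &= |u_1 \cdots u_{n+1}|^2\, \Xi.
\end{align*}
Here $\Xi$ is a nowhere-vanishing multivector field, and the $u_k \from M \to \C$ vanish transversally, with normal crossings.
\end{cor}
\begin{proof}
In Theorem \ref{thm:product}, we may take $(u',\beta') = (\id, 0)$. Let $u_1, \dots, u_{n+1}$ be the components of $u$. Rotating $S^1$ multiplies the spinor \eqref{eqn:spinor} by a constant, so the generalized complex structure is invariant. The same is then true of its underlying Poisson structure $\pi$ \cite{gualtieri}. Hence $\pi = \Lambda' + \partial_t \wedge R'$, and the first two equations say that $[\pi,\pi] = 0$.

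On the dense set where $u_1 \cdots u_{n+1} \neq 0$, the bivector field $\pi$ is, up to sign, the inverse of $\Omega \defequal \beta + (u \times \id)^* \Imag \sigma$. The form $|u_1 \cdots u_{n+1}|^2\, \Omega^{n+1}/(n+1)!$ is the top component of $e^\beta \wedge (u \times \id)^*\nu$, so it extends to a volume form on $M \times S^1$. This gives the third equation. The assertion about the $u_k$ was proved in Lemma \ref{lemma:criterion}.
\end{proof}

\end{document}
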